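\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathcal{F}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Dc}{\overline{D}}

\begin{document}

\title{Every 1-planar graph with at most two crossings at each vertex is $6$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borodin proved Ringel's conjecture that $1$-planar graphs are $6$-colorable. The list version is open, and the bound $6$ is known for IC-planar graphs, in which each vertex is an end of at most one crossing. We prove it when each vertex is an end of at most two crossings, where it is best possible, and for all NIC-planar graphs, which allow any number of crossings at a vertex. Both results follow from one theorem on the Alon--Tarsi number, so they also hold for online list coloring. The main tool is an identification lemma: if the common neighbors of two non-adjacent vertices form a clique, then identifying the two vertices does not decrease the Alon--Tarsi number. This makes the contraction arguments of ordinary coloring available for lists, and no Thomassen-type induction is needed.
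\end{abstract}

\section{Introduction}
A drawing of a graph is \emph{$1$-planar} if no edge is crossed twice and no two crossing edges share an end. Ringel~\cite{Rin} conjectured that graphs with such a drawing are $6$-colorable, and Borodin~\cite{Bor84,Bor95} proved this. Whether they are $6$-choosable is open. Wang and Lih~\cite{WL} showed that lists of size $7$ suffice in the special case of coloring the vertices and faces of a plane graph simultaneously; see Barr and Biedl~\cite{BB} for the scope of that result.

Each crossing has four \emph{ends}. We call two crossings \emph{linked} if they have at least two common ends. A graph is \emph{IC-planar}~\cite{Alb} if it has a $1$-planar drawing in which no two crossings have a common end, and \emph{NIC-planar}~\cite{Zha} if it has one in which no two crossings are linked. Kr\'al' and Stacho~\cite{KS} proved that IC-planar graphs are $5$-colorable. Yang, Wang, Wang and Lih~\cite{YWWL} proved that they are $6$-choosable, and He, Li, Wang and Yang~\cite{HLWY} strengthened this to weak-strict degeneracy at most $6$. Dvo\v r\'ak, Lidick\'y and Mohar~\cite{DLM} showed that lists of size $5$ suffice when the crossings are at distance at least $15$. These three list-coloring proofs descend from the boundary induction of Thomassen~\cite{Tho}, and all of them need the crossings to be vertex-disjoint.

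We allow crossings to share vertices, and even to be linked, subject to the following \emph{ladder condition}.
\begin{itemize}
\item[(L)] If a crossing is linked to two other crossings, then no vertex is an end of all three.
\end{itemize}
Think of a crossing as a quadrilateral with its two diagonals. Then (L) allows quadrilaterals to be glued along opposite sides into ladders of any length, and it allows any number of ladders to meet at a vertex.

Let $\AT(G)$ be the Alon--Tarsi number of $G$, defined in Section~\ref{sec:prelim}. If $\AT(G)\le k$, then $G$ is $k$-choosable~\cite{AT} and $k$-paintable~\cite{Sch}.

\begin{theorem}\label{thm:main}
If a graph $G$ has a $1$-planar drawing that satisfies (L), then $\AT(G)\le 6$. In particular, $G$ is $6$-choosable and $6$-paintable.
\end{theorem}

\begin{corollary}\label{cor:main}
The following graphs are $6$-choosable and $6$-paintable:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
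\item all NIC-planar graphs;
\item all graphs with a $1$-planar drawing in which each vertex is an end of at most two crossings.
\end{enumerate}
\end{corollary}

The number $6$ is best possible in Theorem~\ref{thm:main} and in Corollary~\ref{cor:main}(b). Indeed, adding both diagonals to each quadrilateral of the triangular prism gives a drawing of $K_6$ with two crossings at each vertex.

The classical way to color such graphs, used in~\cite{Bor95,KS}, is to identify two neighbors of a vertex of small degree. For lists this seems to make no sense, since the two vertices may have no color in common. Lemma~\ref{lem:id} shows that it is valid for the graph polynomial, provided the common neighbors of the two vertices form a clique. The lemma rests on standard identities for symmetric polynomials; we know of no earlier use of them for this purpose. The encoding of crossings by marked $4$-faces is taken from~\cite{YWWL,HLWY}.

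Our result stops short of the two main questions in the area. It does not decide whether all $1$-planar graphs are $6$-choosable, or whether IC-planar graphs are $5$-choosable. It also gives no bound on weak degeneracy or on the DP-chromatic number, so it does not contain the theorem of~\cite{HLWY}.

\section{Preliminaries}\label{sec:prelim}
The \emph{graph polynomial} of a simple graph $G$ is $P_G=\prod_{uv\in E(G)}(x_u-x_v)$, defined up to sign. Let $I_k$ be the ideal of $\mathbb Q[x_v:v\in V(G)]$ generated by the $k$th powers of the variables. We call $G$ \emph{$k$-good} if $P_G\notin I_k$, that is, if $P_G$ has a nonzero term in which every exponent is less than $k$. The least such $k$ is $\AT(G)$.

\begin{lemma}[subgraphs]\label{lem:sub}
Every subgraph of a $k$-good graph is $k$-good.
\end{lemma}
\begin{proof}
The polynomial of the subgraph divides the polynomial of the graph.
\end{proof}

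\begin{lemma}[deletion]\label{lem:del}
If $\deg_G(v)<k$ and $G-v$ is $k$-good, then $G$ is $k$-good.
\end{lemma}
\begin{proof}
The coefficient of $x_v^{\deg_G(v)}$ in $P_G$ is $\pm P_{G-v}$.
\end{proof}

For non-adjacent vertices $\alpha,\beta$, let $G/\alpha\beta$ be the simple graph obtained by identifying them and merging parallel edges.

\begin{lemma}[identification]\label{lem:id}
Let $\alpha,\beta$ be non-adjacent vertices of $G$ whose common neighbors form a clique, possibly empty. If $G/\alpha\beta$ is $k$-good, then $G$ is $k$-good.
\end{lemma}
\begin{proof}
Write $x,y$ for the variables of $\alpha,\beta$, and $z_1,\dots,z_r$ for those of the common neighbors. The graph $G/\alpha\beta$ contains $K_{r+1}$ and is $k$-colorable, so $r\le k-1$. Let $h_d$ be the complete homogeneous symmetric polynomial of degree $d$. All congruences are modulo $I_k$. For $1\le j\le r$ we have
\begin{equation}\label{eq:rec}
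(y-z_j)\,h_{k-1-j}(x,y,z_1,\dots,z_j)=h_{k-j}(x,y,z_1,\dots,z_{j-1})-h_{k-j}(x,z_1,\dots,z_j),
\end{equation}
as one sees from the generating function $\prod_i(1-t_is)^{-1}=\sum_d h_d(t_1,t_2,\dots)s^d$.

Let $W_j$ be the Vandermonde product of $x,z_1,\dots,z_j$. By the bialternant formula \cite[Section~I.3]{Mac}, the product $W_j\,h_{k-j}(x,z_1,\dots,z_j)$ is, up to sign, the determinant with rows $(1,t,\dots,t^{j-1},t^k)$ for $t=x,z_1,\dots,z_j$. So it lies in $I_k$. Since $W_j$ divides $W_r$, the last term of \eqref{eq:rec} vanishes modulo $I_k$ after multiplication by $W_r$. Applying \eqref{eq:rec} for $j=r,r-1,\dots,1$ in turn gives
\[
W_r\prod_{j=1}^r(y-z_j)\cdot h_{k-1-r}(x,y,z_1,\dots,z_r)\equiv W_r\,h_{k-1}(x,y).
\]
Let $G^\circ$ be $G$ without the edges from $\beta$ to the common neighbors. By the clique hypothesis, $W_r$ divides $P_{G^\circ}$. Hence
\[
P_G\cdot h_{k-1-r}(x,y,z_1,\dots,z_r)\equiv\pm P_{G^\circ}\,h_{k-1}(x,y).
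\]
Now $(x-y)h_{k-1}(x,y)=x^k-y^k\equiv0$, so on the right we may replace $y$ by $x$ in $P_{G^\circ}$. This turns $P_{G^\circ}$ into $\pm P_{G/\alpha\beta}$, which does not involve $y$. The coefficient of $y^{k-1}$ in $P_{G/\alpha\beta}\,h_{k-1}(x,y)$ is $P_{G/\alpha\beta}\notin I_k$. So a multiple of $P_G$ lies outside $I_k$, and therefore so does $P_G$.
\end{proof}

\section{From 1-planar graphs to marked plane graphs}
\begin{definition}
A \emph{marked plane graph} $(H,\F)$ consists of a loopless multigraph $H$ embedded in the sphere and a set $\F$ of faces, called \emph{kites}, each bounded by a $4$-cycle. The edges of this cycle are the \emph{sides} of the kite. Let $\Gh$ be the multigraph obtained by drawing both \emph{diagonals} inside every kite, and let $G(H,\F)$ be its underlying simple graph.
\end{definition}

We often regard a kite as the set of its four vertices. Two kites are \emph{linked} if they share at least two vertices, and (L) has the same meaning for kites as for crossings. Note that (L) passes to subsets of $\F$.

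\begin{lemma}\label{lem:draw}
If $G_0$ has a $1$-planar drawing satisfying (L), then $G_0\subseteq G(H,\F)$ for a marked plane graph $(H,\F)$ satisfying (L).
\end{lemma}
\begin{proof}
For each pair of crossing edges, draw a $4$-cycle through their ends that runs close to the four half-edges. Then erase the two edges and mark the resulting face. Parallel edges are kept. The vertex sets of the kites are the sets of ends of the crossings.
\end{proof}

The next two lemmas show that our reductions produce marked plane graphs satisfying (L).

\begin{lemma}\label{lem:surgery}
Let $(H,\F)$ be a marked plane graph, $G=G(H,\F)$ and $S\subseteq V(H)$. Take a possibly empty set of vertex-disjoint paths $\alpha m\beta$ of $\Gh$, each with $m\in S$ and with non-adjacent ends outside $S$. Suppose that any edge crossing one of these paths has an end in $S$ and belongs to none of the paths. Then the graph obtained from $G-S$ by identifying the ends of each path is $G(H',\F')$ for a marked plane graph whose kites correspond to the kites disjoint from $S$.
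\end{lemma}
\begin{proof}
Erase all edges of $\Gh$ at $S$ except those of the paths, and erase the vertices of $S$ that are on no path. Each kite meeting $S$ has lost a diagonal; unmark it, and treat its other diagonal, if still present, as an ordinary edge. The paths are now uncrossed, and we contract each to a vertex. Their ends are non-adjacent, so no loop appears and every remaining kite is still bounded by a $4$-cycle.
\end{proof}

\begin{lemma}\label{lem:L}
Consider a family of $4$-sets satisfying (L), none of which contains both $\alpha$ and $\beta$. If every member containing $\alpha$ is disjoint from every member containing $\beta$, then identifying $\alpha$ and $\beta$ creates no new link and preserves (L).
\end{lemma}
\begin{proof}
Two members gain a common vertex only if one contains $\alpha$ and the other contains $\beta$, and then it is their only common vertex. So the linked pairs and their intersections are unchanged. The identification is injective on each member, so disjoint subsets of a member stay disjoint.
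\end{proof}

\section{The inductive statement}
\begin{theorem}\label{thm:marked}
If a marked plane graph $(H,\F)$ satisfies (L), then $G(H,\F)$ is $6$-good.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
The theorem follows from Lemma~\ref{lem:draw}, Theorem~\ref{thm:marked} and Lemma~\ref{lem:sub}. For the corollary, (L) holds in (a) because no two crossings are linked, and in (b) because no vertex is an end of three crossings.
\end{proof}

\section{Proof of Theorem~\ref{thm:marked}}
The identification lemma can be blocked by separating cycles of length at most $4$. We therefore work inside an innermost such cycle. There we exclude certain edges whose ends have small degree, and then Euler's formula gives a contradiction.

\subsection{The minimal counterexample}
Choose a counterexample $(H,\F)$ with $|V(H)|$ minimum and, subject to this, with $|\F|$ minimum. Put $G=G(H,\F)$. By Lemmas~\ref{lem:del} and~\ref{lem:surgery}, $G$ has minimum degree at least $6$.

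By Lemma~\ref{lem:sub}, we may add edges inside unmarked faces. We may also remove one of two parallel edges bounding a face of length $2$. Neither operation affects (L). So we assume that $H$ is connected and that every unmarked face is bounded by a $3$-cycle. In particular, the vertices of any face of $H$ form a clique of $G$.

The words \emph{adjacent}, \emph{neighbor} and \emph{degree} refer to $G$. Two vertices joined by an edge of $H$ are \emph{$H$-adjacent}. We write $d(x)$ for the number of edges of $H$ at $x$, and $j(x)$ for the number of kites at $x$.

\begin{claim}\label{cl:basic}
No diagonal is parallel to another edge of $\Gh$; in particular, only one kite contains both ends of a diagonal. No three consecutive faces around a vertex are all kites, and $d(x)\ge4$ for every vertex $x$.
\end{claim}
\begin{proof}
If a diagonal were parallel to another edge, we could unmark its kite and add the other diagonal to $H$. This would keep $G$ and decrease $|\F|$. Next, $6\le d(x)+j(x)\le2d(x)$, so $d(x)\ge3$. Among three consecutive kites at $x$, the middle one would be linked to the other two, contrary to (L). Finally, $d(x)=3$ would force three consecutive kites.
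\end{proof}

\subsection{Short cycles}
\begin{definition}
A \emph{fence} is a pair $(Z,D)$, where $Z$ is a cycle of $\Gh$ of length $2$, $3$ or $4$, and $D$ is one of the two open discs bounded by $Z$, such that:
\begin{enumerate}[label=(Z\arabic*),itemsep=0pt]
\item $D$ contains a vertex;
\item if $|Z|=3$, then no kite contains $V(Z)$;
\item if $|Z|=4$, then $V(Z)$ induces a $4$-cycle in $G$, at least one edge of $Z$ is an edge of $H$, and no vertex is $H$-adjacent to all vertices of $Z$.
\end{enumerate}
\end{definition}

Two crossing edges span a $K_4$, so $Z$ is a simple closed curve. By Claim~\ref{cl:basic}, $H$ has a triangular face, and its boundary together with its outside is a fence. Fix a fence $(Z,D)$ with as few vertices in $D$ as possible, and put $\Dc=D\cup Z$. The vertices in $D$ are called \emph{interior}. A cycle that lies in $\Dc$, does not cross itself and passes through an interior vertex bounds a disc $D'\subseteq D$ with fewer vertices than $D$. Such a cycle cannot form a fence with $D'$.

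A kite is \emph{full} if it lies in $\Dc$, and \emph{cut} if one of its diagonals is an edge of $Z$. By (Z2) and (Z3), the other two vertices of a cut kite are not on $Z$. So one of them, the \emph{inner corner}, is interior, and the other, the \emph{outer corner}, lies outside $\Dc$. There are at most three cut kites. Every kite at an interior vertex is full or cut, and a kite with two interior vertices is full.

The only edges of $\Gh$ that cross $Z$ join the two corners of a cut kite, and adjacent vertices of $Z$ are consecutive on $Z$. Hence any two adjacent vertices of $\Dc$ are joined by an edge lying in $\Dc$.

\begin{claim}\label{cl:local}
Let $m$ be an interior vertex.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item No two edges of $\Gh$ at $m$ are parallel. Thus $m$ has degree $d(m)+j(m)$, and two faces at $m$ share a second vertex only if they are consecutive around $m$, in which case they share exactly one side.
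\item If $\alpha,\beta\in\Dc$ and $m,\alpha,\beta$ are pairwise adjacent, then $m,\alpha,\beta$ lie on a common face of $H$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) Parallel edges are edges of $H$ by Claim~\ref{cl:basic}. At $m$ they would bound a disc $D'\subseteq D$. This disc contains a vertex, because every face has at least three vertices. So it would give a smaller fence.

(b) Suppose that no kite contains all three vertices. Take a triangle on them in $\Dc$, with disc $D'\subseteq D$. By minimality, $D'$ contains no vertex. If an edge of the triangle were a diagonal, the other two vertices of its kite would lie on opposite sides of the triangle, and one would be in $D'$. So the triangle lies in $H$, and $D'$ is a face.
\end{proof}

\begin{claim}[common neighbors]\label{cl:common}
Let $m$ be interior. Let $\alpha,\beta\in\Dc$ be neighbors of $m$ such that $m\alpha\in E(H)$ and no face contains $m$, $\alpha$ and $\beta$. Let $Y$ be the set of vertices $y\ne m$ that lie on a face with $m,\alpha$ and also on a face with $m,\beta$. Assume that no vertex of $Y$ is $H$-adjacent to both $\alpha$ and $\beta$, and that at most one vertex of $Y$ is on $Z$.

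Then $\alpha$ and $\beta$ are non-adjacent. Their set of common neighbors is $Y\cup\{m\}$, unless the following holds for some labeling $\{\gamma,\delta\}=\{\alpha,\beta\}$:
\begin{itemize}
\item[$(*)$] for some $s\in Y$, the pair $\gamma s$ is an edge of $Z$ and is the diagonal of a cut kite with inner corner $m$; moreover, $\delta$ is the inner corner of another cut kite containing $s$.
\end{itemize}
\end{claim}
\begin{proof}
Non-adjacency follows from Claim~\ref{cl:local}(b), and the vertices of $Y$ are common neighbors. Let $t\ne m$ be any common neighbor.

Suppose first that $t\in\Dc$. If $t$ is adjacent to $m$, then $t\in Y$ by Claim~\ref{cl:local}(b). Otherwise $\alpha m\beta t$ is an induced $4$-cycle, which we take in $\Dc$; let $D'\subseteq D$ be its disc. The face of $H$ that meets $D'$ along $m\alpha$ has at least three vertices in the closure of $D'$. They are pairwise adjacent, so one of them is in $D'$. Since we do not have a smaller fence, some vertex $s$ is $H$-adjacent to $\alpha$, $m$, $\beta$ and $t$. Then $s\in\Dc$, and $s\in Y$ by Claim~\ref{cl:local}(b), contrary to our assumption. So all common neighbors in $\Dc$ belong to $Y\cup\{m\}$.

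Now suppose that $t\notin\Dc$. Each of $\alpha,\beta$ is either on $Z$ or is the inner corner of a cut kite with outer corner $t$.

If both are on $Z$, then they are opposite vertices of the $4$-cycle $Z$. The other two vertices of $Z$ then belong to $Y$, which is excluded.

Suppose that both are inner corners, and consider the edges of $Z$ in the two cut kites. If these edges share a vertex, that vertex is $H$-adjacent to $\alpha$ and $\beta$, and it lies in $Y$, which is excluded. If they are disjoint, then $t$ is $H$-adjacent to all four vertices of $Z$, contrary to (Z3).

So one of them, $\gamma$, is on $Z$, and the other, $\delta$, is the inner corner of a cut kite whose diagonal on $Z$ is, say, $pq$. As $\gamma$ and $\delta$ are non-adjacent, $\gamma\notin\{p,q\}$. Hence $Z$ has an edge $\gamma s$ with $s\in\{p,q\}$. The vertex $s$ is a common neighbor in $\Dc$, so $s\in Y$. It is $H$-adjacent to $\delta$, so $\gamma s$ is a diagonal. The vertices $m,\gamma,s$ lie on a common face, and by Claim~\ref{cl:basic} this face is the kite of $\gamma s$. This is $(*)$.
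\end{proof}

\subsection{Reducible edges}
An interior vertex $x$ is \emph{needy} if $d(x)\le5$. By Claim~\ref{cl:basic} and the bound on the minimum degree, the \emph{type} $(d(x),j(x))$ of a needy vertex is one of
\[
(4,2),\qquad(5,1),\qquad(5,2),\qquad(5,3).
\]
Vertices of the first two types have degree $6$, and we call them \emph{tight}. At a vertex of type $(5,3)$, two kites are consecutive; we call them its \emph{twin kites}. The third, its \emph{lone kite}, lies between two triangles.

In this subsection $uv$ is a side of a kite $F_1$, both $u$ and $v$ are interior, and $F_2$ is the other face at $uv$. If $F_i$ is a kite, we write its vertices in cyclic order as $u,v,a_i,b_i$, so that its diagonals are $ua_i$ and $vb_i$. Such a kite is full.

\begin{claim}\label{cl:cross}
If $F_2$ is a kite, then $a_1$ and $b_2$ are non-adjacent and their only common neighbors are $u$ and $v$. The same holds for $a_2$ and $b_1$.
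\end{claim}
\begin{proof}
Apply Claim~\ref{cl:common} with $(\alpha,m,\beta)=(a_1,v,b_2)$. The only face at $v$ containing $b_2$ is $F_2$, and $d(v)\ge4$, so $Y=\{u\}$. The vertex $u$ is interior, which rules out $(*)$, and it is not $H$-adjacent to $a_1$. The second statement is symmetric.
\end{proof}

\begin{claim}\label{cl:edge}
No side of a kite joins a tight vertex to a needy vertex of degree at most $7$.
\end{claim}
\begin{proof}
Suppose that $uv$ is such a side; we do not specify which end is tight. In each case we identify two vertices $\alpha,\beta$ that are adjacent to both $u$ and $v$, and we apply Lemma~\ref{lem:surgery} with $S=\{u,v\}$.

\emph{Case 1: $F_2$ is a kite.} We use the path $\alpha m\beta=a_1vb_2$, which is crossed only by $ua_2$. By Claim~\ref{cl:cross}, the common neighbors of $\alpha$ and $\beta$ are $u$ and $v$. Hence Lemma~\ref{lem:L} applies to the kites disjoint from $S$, and by minimality $(G-S)/\alpha\beta$ is $6$-good. In $G/\alpha\beta$, one of the adjacent vertices $u,v$ has degree $5$ and the other has degree at most $6$. Two applications of Lemma~\ref{lem:del} show that $G/\alpha\beta$ is $6$-good. So $G$ is $6$-good by Lemma~\ref{lem:id}, a contradiction.

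In the remaining cases $F_2$ is a triangle $uvc$.

\emph{Case 2: $d(u)=5$ or $d(v)=5$.} By symmetry, $d(u)=5$. Apply Claim~\ref{cl:common} to the path $\alpha m\beta=b_1uc$. Here $Y=\{v\}$, and $v$ is interior and not $H$-adjacent to $b_1$. So the common neighbors of $b_1$ and $c$ are $u$ and $v$, and we finish as in Case~1.

\emph{Case 3: $d(u)=d(v)=4$.} Let $v,b_1,s,c$ be the $H$-neighbors of $u$, and let $u,a_1,s',c$ be those of $v$. Since $j(u)=2$, one of $sb_1$ and $sc$ is a diagonal of the second kite at $u$, and the other lies on a triangular face at $u$. So Claim~\ref{cl:common} applies to the path $b_1uc$ with $Y=\{v,s\}$. Likewise it applies to $a_1vc$ with $Y=\{u,s'\}$.

We show that $(*)$ cannot hold for both paths. Suppose it does. If $c\in Z$, then $u,v,a_1,b_1$ are inner corners of four different cut kites, which is impossible. So $c$ is an inner corner, and $b_1s$ and $a_1s'$ are edges of $Z$ and diagonals of cut kites with inner corners $u$ and $v$. Then $csu$, $cuv$ and $cvs'$ are consecutive triangular faces at $c$, and $s\ne s'$ because $d(c)\ge4$. Also $s\neq a_1$ and $s'\ne b_1$ by Claim~\ref{cl:local}(a). As $a_1$ and $b_1$ are $H$-adjacent, we get $Z=b_1ss'a_1$, and the cut kite at $c$ has diagonal $ss'$. But now $d(c)=4$ and $j(c)=1$, so $c$ has degree $5$, a contradiction.

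By symmetry, we may therefore assume that the common neighbors of $\alpha=b_1$ and $\beta=c$ are $u,v,s$. Among the kites disjoint from $S$, one containing $\alpha$ and one containing $\beta$ could meet only in $s$. They do not meet there, because $s\alpha$ or $s\beta$ is a diagonal of a kite at $u$. By Lemma~\ref{lem:L} and minimality, $(G-S)/\alpha\beta$ is $6$-good.

Let $G^+$ be $G$ with the edge $vs$ added if it is absent. In $G^+/\alpha\beta$ the vertex $u$ has degree $5$ and its neighbor $v$ has degree at most $6$, so this graph is $6$-good by Lemma~\ref{lem:del}. Since $\{u,v,s\}$ is a clique of $G^+$, Lemmas~\ref{lem:id} and~\ref{lem:sub} show that $G$ is $6$-good, a contradiction.
\end{proof}

A vertex $u$ of type $(5,3)$ is \emph{stuck} if its lone kite $C$ is full and the common side $uv$ of its twin kites $F_1,F_2$ has a tight end $v$. We then write the $H$-neighbors of $u$ in cyclic order as $v,b_1,c_1,c_2,b_2$. Thus $ub_1c_1$ and $ub_2c_2$ are triangular faces, and $c_1c_2$ is a diagonal of $C$.

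\begin{claim}\label{cl:stuck}
If $u$ is stuck, then for $i=1,2$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item some kite other than $F_i$ contains $a_i$ and $b_i$;
\item some kite $K_i$ contains $b_i$ and $c_i$ and is linked to a kite containing $b_i$ or $c_i$.
\end{enumerate}
\end{claim}
\begin{proof}
By symmetry, it is enough to reach a contradiction when (a) fails for $i=2$ or (b) fails for $i=1$. We make two identifications.

First apply Claim~\ref{cl:common} to the path $c_1ub_2$. Here $Y=\{c_2\}$, and $c_2$ is not $H$-adjacent to $c_1$. All kites at $u$ are full, so $(*)$ fails. Hence the common neighbors of $c_1$ and $b_2$ form the clique $\{u,c_2\}$. Let $G_1=G/c_1b_2$, with new vertex $z$.

By Claim~\ref{cl:cross}, the vertices $a_2$ and $b_1$ are non-adjacent in $G_1$, and their common neighbors there form the clique $\{u,v,z\}$. Let $G_2=G_1/a_2b_1$, with new vertex $z'$. In $G_2$ the vertex $v$ has degree at most $5$ and its neighbor $u$ has degree at most $6$. By Lemmas~\ref{lem:del} and~\ref{lem:id}, it suffices to show that $G_2-\{u,v\}$ is $6$-good.

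Lemma~\ref{lem:surgery} applies with $S=\{u,v\}$ and the paths $c_1ub_2$ and $a_2vb_1$, since the only edge crossing them is $ua_1$. So by minimality we only need to check (L) for the kites disjoint from $S$. Lemma~\ref{lem:L} applies to the first identification, because $C$ is the only kite containing $c_1$ and $c_2$.

After the first identification, a kite $X$ containing $a_2$ and a kite $X'$ containing $b_1$ can meet only in $z$. By Claim~\ref{cl:local}(b) at $u$, neither $a_2c_1$ nor $b_1b_2$ is an edge of $G$. So if $X$ and $X'$ meet, then originally $X\supseteq\{a_2,b_2\}$ and $X'\supseteq\{b_1,c_1\}$. If there is no such pair, Lemma~\ref{lem:L} applies again.

If there is such a pair, then (a) holds for $i=2$, so (b) fails for $i=1$. Thus no kite linked to $X'$ contains $b_1$ or $c_1$. By (L), no kite other than $F_2$ that is linked to $X$ contains $a_2$ or $b_2$. In particular, $X$ and $X'$ are unique. The second identification therefore creates just one new link, between $X$ and $X'$. Their intersection is $\{z,z'\}$, and it avoids all other kites linked to $X$ or $X'$. So (L) holds in this case too.
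\end{proof}

\begin{claim}\label{cl:helper}
Let $u$ be stuck, and suppose that $b_i$ and $c_i$ are both needy. Then $c_i$ has type $(5,3)$, its lone kite is $C$, and it is not stuck.
\end{claim}
\begin{proof}
Let $K\ne F_i$ be the kite containing $a_i,b_i$, and let $K_i$ be as in Claim~\ref{cl:stuck}(b). By Claim~\ref{cl:local}(a), the faces $K$, $F_i$, $ub_ic_i$, $K_i$ are consecutive around $b_i$, and $K\neq K_i$ since $d(b_i)\ge4$. So $b_i$ has type $(5,3)$ with lone kite $K_i$, and no kite linked to $K_i$ contains $b_i$.

Hence $K_i$ is linked to a kite $K'$ that contains $c_i$ but not $b_i$. The faces $C$, $ub_ic_i$, $K_i$, $K'$ are consecutive around $c_i$, and $K'\ne C$ since $d(c_i)\ge4$. So $c_i$ has type $(5,3)$, with twin kites $K_i,K'$ and lone kite $C$.

The side of $K_i$ opposite to its common side with $K'$ contains $b_i$, so no other kite contains both ends of this side. By Claim~\ref{cl:stuck}(a), $c_i$ is not stuck.
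\end{proof}

\subsection{The final count}
Each needy vertex $x$ takes a total charge of $6-d(x)$ from its kites by the following rules. Other vertices take nothing.
\begin{enumerate}[label=(R\arabic*),itemsep=1pt]
\item A tight vertex takes $1$ from each of its kites.
\item A vertex of type $(5,2)$ takes $\frac12$ from each of its kites.
\item A vertex of type $(5,3)$ that is not stuck takes $1$ from its lone kite if that kite is cut. Otherwise it takes $\frac12$ from each twin kite.
\item For $i=1,2$, a stuck vertex takes $\frac12$ from its lone kite if $b_i$ is needy, and $\frac12$ from $F_i$ otherwise.
\end{enumerate}
A vertex takes $0$, $\frac12$ or $1$ from any one kite. So a cut kite, which has only one interior vertex, gives at most $1$.

\begin{claim}\label{cl:load}
Every full kite $Q$ gives at most $2$.
\end{claim}
\begin{proof}
\emph{Case 1: some vertex $u$ takes charge from $Q$ as its lone kite.} Then $u$ is stuck. Write $Q=uc_1gc_2$. By Claim~\ref{cl:helper}, if $b_i$ is needy, then $c_i$ takes nothing from $Q$. So we may assume that $c_1$ takes nothing. If $c_2$ also takes nothing, we are done. Otherwise $u$ takes only $\frac12$, and it suffices to show that $g$ and $c_2$ do not both take $1$.

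A stuck vertex that takes $1$ from $Q$ has, as we have just seen, two $H$-neighbors on $Q$ that take nothing. So if $g$ and $c_2$ both took $1$, they would both be tight, contrary to Claim~\ref{cl:edge}.

\emph{Case 2: no vertex takes charge from $Q$ as its lone kite.} By (L), the sides of $Q$ that lie on other kites are pairwise disjoint. Choose two opposite sides that include all of them, and call these two the \emph{rungs}. If the ends of each rung take at most $1$ together, we are done. Otherwise some rung $uv$ has a tight end $v$, and $u$ takes charge from $Q$.

By Claim~\ref{cl:edge}, $u$ has type $(5,3)$, and so $Q$ is one of its twin kites. The common side of the twin kites is a rung of $Q$ at $u$, so it is $uv$. The lone kite of $u$ is full, since otherwise $u$ would take nothing from $Q$. Thus $u$ is stuck, and we may write $Q=F_1=uva_1b_1$. By (R4), $b_1$ is not needy. By Claim~\ref{cl:edge}, $a_1$ is not tight. So $Q$ gives at most $1+\frac12+\frac12=2$.
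\end{proof}

Let $J$ be the plane multigraph formed by $Z$ and the vertices and edges of $H$ in $D$. Its faces in $D$ are the full kites, triangular faces of $H$, and triangular halves of cut kites. Let $f$ be the number of full kites. For an interior vertex $x$, let $e(x)$ be the number of edges of $H$ from $x$ to $Z$, and let $c(x)$ be the number of cut kites at $x$. Euler's formula for $J$ gives
\[
\sum_{x\in D}\bigl(6-d(x)\bigr)=6+2f+\sum_{p\in Z}\bigl(\deg_J(p)-4\bigr)\ge6+2f-2|Z|+\sum_{x\in D}e(x).
\]
The left side is at most the total charge taken, which by Claim~\ref{cl:load} is at most $2f+\sum_{x\in D}c(x)$. Let $B$ be the set of interior vertices with $e(x)\ge1$. It is nonempty because $H$ is connected, and it contains every inner corner. We obtain
\begin{equation}\label{eq:final}
\sum_{x\in B}\bigl(e(x)-c(x)\bigr)\le2|Z|-6.
\end{equation}

Every $x\in B$ has at least four $H$-neighbors, so by (Z3) it has one that is not on $Z$. Hence $e(x)$ exceeds the number of triangular faces of $J$ formed by $x$ and two vertices of $Z$. In particular, every term of \eqref{eq:final} is at least $1$, so $|Z|=4$ and $|B|\le2$. Moreover, the term of $x$ is at least $2$ if $x$ forms a triangular face of $H$ with an edge of $Z$.

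Since $Z$ is induced, the face of $J$ in $D$ at an edge of $Z$ is either a triangle with one vertex in $B$, or a full kite with two vertices in $B$. If $B=\{x\}$, then $x$ is $H$-adjacent to all of $Z$, contrary to (Z3). So $B=\{x,x'\}$, and both terms of \eqref{eq:final} equal $1$. Consequently, each edge of $Z$ is a side of a full kite or a diagonal of a cut kite. These four kites are distinct, and each contains $x$ or $x'$.

By (Z3), we can write $Z=pqrs$ so that $pq$ is a side of a full kite $Q=pqx'x$. By symmetry, we may assume that the kite $K'$ at $rs$ contains $x$. Let $K$ be the kite at $sp$. If $K$ did not contain $x$, it would be cut with inner corner $x'$, and its side $px'$ would be parallel to a diagonal of $Q$. So $K$ contains $x$.

Now $K$ shares $p,x$ with $Q$ and shares $s,x$ with $K'$, and $x$ lies on all three kites. This contradicts (L), and Theorem~\ref{thm:marked} is proved. \qed

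\begin{thebibliography}{99}
\bibitem{Alb} M.~O. Albertson, Chromatic number, independence ratio, and crossing number, \emph{Ars Math. Contemp.} 1 (2008), 1--6.
\bibitem{AT} N.~Alon and M.~Tarsi, Colorings and orientations of graphs, \emph{Combinatorica} 12 (1992), 125--134.
\bibitem{BB} S.~Barr and T.~Biedl, All subgraphs of a wheel are 5-coupled-choosable, arXiv:2102.02918.
\bibitem{Bor84} O.~V. Borodin, Solution of Ringel's problems on the vertex-face coloring of plane graphs and on the coloring of 1-planar graphs, \emph{Metody Diskret. Analiz.} 41 (1984), 12--26.
\bibitem{Bor95} O.~V. Borodin, A new proof of the 6 color theorem, \emph{J. Graph Theory} 19 (1995), 507--521.
\bibitem{DLM} Z.~Dvo\v r\'ak, B.~Lidick\'y and B.~Mohar, 5-choosability of graphs with crossings far apart, \emph{J. Combin. Theory Ser. B} 123 (2017), 54--96.
\bibitem{HLWY} Z.~He, Y.~Li, T.~Wang and X.~Yang, Every IC-planar graph has weak-strict degeneracy at most 6, arXiv:2611.09125.
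\bibitem{KS} D.~Kr\'al' and L.~Stacho, Coloring plane graphs with independent crossings, \emph{J. Graph Theory} 64 (2010), 184--205.
\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Rin} G.~Ringel, Ein Sechsfarbenproblem auf der Kugel, \emph{Abh. Math. Sem. Univ. Hamburg} 29 (1965), 107--117.
\bibitem{Sch} U.~Schauz, Flexible color lists in Alon and Tarsi's theorem, and time scheduling with unreliable participants, \emph{Electron. J. Combin.} 17 (2010), R13.
\bibitem{Tho} C.~Thomassen, Every planar graph is 5-choosable, \emph{J. Combin. Theory Ser. B} 62 (1994), 180--181.
\bibitem{WL} W.~Wang and K.-W. Lih, Coupled choosability of plane graphs, \emph{J. Graph Theory} 58 (2008), 27--44.
\bibitem{YWWL} W.~Yang, Y.~Wang, W.~Wang and K.-W. Lih, IC-planar graphs are 6-choosable, \emph{SIAM J. Discrete Math.} 35 (2021), 1729--1745.
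\bibitem{Zha} X.~Zhang, Drawing complete multipartite graphs on the plane with restrictions on crossings, \emph{Acta Math. Sin. (Engl. Ser.)} 30 (2014), 2045--2053.
\end{thebibliography}

\end{document}
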